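# High-dimensional CLT: A Short Proof by a Self-bounding Weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuchibhotla, Mukherjee and Banerjee proved a central limit theorem (CLT) for the maximum norm of a scaled average of $n$ independent vectors in $\mathbb R^p$. In favorable cases it requires only $\log^4p=o(n)$. We give a short, self-contained proof of their theorem, including its dimension-free anti-concentration constant. The error of one Lindeberg replacement is bounded by a Cauchy weight, and replacing a summand inside that weight costs a multiple of the same weight. Multiplying these inequalities leaves only a Gaussian expectation. No anti-concentration bound for a non-Gaussian sum is needed, and there is no recursion for the approximation error. Other weights give a non-uniform CLT and a Cramér-type large deviation bound.

## 1. Introduction

Simultaneous inference on many parameters often rests on approximating the largest coordinate of a sum by that of a Gaussian vector. Let $X_1,\dots,X_n$ be independent centered vectors in $\mathbb R^p$, and let $Y_1,\dots,Y_n$ be independent centered Gaussian vectors with the same covariance matrices. Put
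$$S_n=\frac{X_1+\dots+X_n}{\sqrt n},\qquad U=\frac{Y_1+\dots+Y_n}{\sqrt n}.$$
Under exponential tails, Chernozhukov, Chetverikov and Kato (2017) compared $S_n$ and $U$ over hyperrectangles with an error of order $(\log^7(pn)/n)^{1/6}$. For $l_\infty$ balls, Kuchibhotla, Mukherjee and Banerjee (2021), cited below as KMB, obtained the leading term
$$\mu\left(\frac{\log^4(ep)}{n}\right)^{1/6},$$
where $\mu$ is the median of $\|U\|_\infty$. Their main result is their Theorem 3.1, which their Theorem 3.2 sharpens for identically distributed summands. Both are stated in pseudo-moments and allow heavy tails and singular covariances.

Faster rates are now available; see Koike (2021), Chernozhukov, Chetverikov, Kato and Koike (2022, 2026), Aronow and Lopatto (2026), and Lopes and Masini (2026). Those results use ordinary moments or tail bounds, and their proofs involve further interpolations and derivative estimates. Our aim is a simpler proof of the KMB theorem as stated.

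The difficulty in the KMB proof, as in the Banach space arguments surveyed by Bentkus et al. (2000), is a circularity. Each Lindeberg error contains the probability that a partly non-Gaussian sum lies in a thin shell, and this probability is estimated through the distance being bounded. We replace the indicator of the shell by a weight to which the Lindeberg estimate itself applies.

### 1.1 Our contributions

1. We prove one comparison inequality, Proposition 3.1, whose right side involves only Gaussian vectors. It holds at every radius and smoothing scale.
2. Theorems 3.1 and 3.2 of KMB follow from it in a few lines each, with slightly smaller remainder terms.
3. We derive the required anti-concentration bound from one integration by parts.
4. For summands with a common covariance, the same inequality gives a non-uniform CLT and a large deviation bound of the types in Theorems 3.4 and 5.1 of KMB.

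In item 4 we do not track numerical constants. We do not treat the non-uniform bound for unequal covariances in Theorem 3.3 of KMB.

### 1.2 Organization of the paper

Section 2 contains the notation and two preliminary results. Sections 3 and 4 state the limit theorems. Section 5 outlines the argument and credits its sources, and Section 6 concludes. All proofs are in the supplementary material, where Sections S.1–S.3 form the complete proof of the main theorem.

## 2. Preliminaries

### 2.1 Notation and Setting

Write $\|\cdot\|$ for the $l_\infty$ norm, $x(j)$ for the $j$-th coordinate of $x$, and $\ell=\log(ep)\ge1$. The letter $C$ denotes a universal constant that may change between occurrences, and $C_m$ may depend on $m$. Take the $Y_i$ independent of the $X_i$, and set
$$U_{n,k}=n^{-1/2}(X_1+\dots+X_k+Y_{k+1}+\dots+Y_n),$$
$$\Delta(r)=\max_{1\le k\le n}\big|\mathbb P(\|U_{n,k}\|\le r)-\mathbb P(\|U\|\le r)\big|,\qquad \delta_{n,m}=\sup_{r\ge0}r^m\Delta(r).$$

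Let $\zeta_i$ be the law of $X_i$ minus the law of $Y_i$. It annihilates polynomials of degree at most two. Let $\mu_i$ be the median of $\|Y_i\|$, and let $\sigma_i^2$ be the largest coordinate variance of $Y_i$. With $\Lambda_i=\max_j\int|x(j)|^3|\zeta_i|(dx)$, the pseudo-moments of KMB are
$$L_n=\frac1n\sum_i\Lambda_i,\qquad \bar L_{n,0}=\frac1n\sum_i(\mu_i+\sigma_i)\Lambda_i,\qquad \nu_q^q=\frac1n\sum_i\int\|x\|^q|\zeta_i|(dx),$$
$$M_n(\varepsilon)=\frac1n\sum_i\int_{\|x\|\ge\sqrt n\varepsilon/\ell}\|x\|^2|\zeta_i|(dx).$$
We assume $0<L_n<\infty$; if $L_n=0$, every $\zeta_i$ vanishes. The coordinate variances of $U$ lie between $\sigma_{\min}^2>0$ and $\sigma_{\max}^2$.

The only outside result we use is Gaussian concentration (Ledoux and Talagrand, 1991, Section 3.1). If $Z$ is a centered Gaussian vector with coordinate variances at most $\sigma^2$, and $\mu_Z$ is the median of $\|Z\|$, then $\mathbb P(\|Z\|>\mu_Z+t)\le\mathbb P(N(0,\sigma^2)>t)$ for $t\ge0$. Hence
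$$\mathbb E\|Z\|\le\mu_Z+\sigma,\qquad \mathbb E\|Z\|^m\le C_m(\mu_Z+\sigma)^m. \tag{1}$$

### 2.2 Anti-concentration Inequality

**Theorem 2.1.** *The variable $\|U\|$ has a density $\rho$ satisfying*
$$\rho(r)\le\lambda(r)\,\mathbb P(\|U\|>r),\qquad \lambda(r):=\frac{r+\sigma_{\max}}{\sigma_{\min}^2}.$$
*Consequently, the constants $\Phi_m:=2\operatorname{ess\,sup}_{r\ge0}r^m\rho(r)$ satisfy*
$$\Phi_0\le\frac{2(\mu+2\sigma_{\max})}{\sigma_{\min}^2},\qquad \Phi_m\le C_m\frac{(\mu+\sigma_{\max})^{m+1}}{\sigma_{\min}^2}.$$

**Remark 2.1 (Comparison with KMB).** The number $\Phi_0$ is the least constant such that $\mathbb P(|\|U\|-r|\le\varepsilon)\le\Phi_0\varepsilon$ for all $r$ and $\varepsilon>0$. KMB use
$$\Phi_{AC,0}=\Theta_0\frac{(\mu+\sigma_{\max})\sigma_{\max}^2+(1+\sigma_{\max})^2\sigma_{\max}^2}{\sigma_{\min}^4}\ \ge\ \Theta_0\frac{\mu+5\sigma_{\max}}{\sigma_{\min}^2},$$
with $\Theta_0$ unspecified. Theorem 2.1 shows that $\Phi_0\le\Phi_{AC,0}$ already for $\Theta_0=2$.

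Bounds of this kind also come from the geometric argument of Nazarov (2003); see Chernozhukov, Chetverikov and Kato (2015), Deng and Zhang (2020), and Vijaykumar (2026) for related density estimates. We claim no novelty for the inequality.

### 2.3 Smooth Approximation of the Maximum

The softmax
$$F(x)=\frac1\ell\log\sum_{j=1}^p\big(e^{\ell x(j)}+e^{-\ell x(j)}\big)$$
satisfies $\|x\|\le F(x)\le\|x\|+1$ and $|F(x)-F(y)|\le\|x-y\|$. Fix a $C^3$ function $\varphi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Our weight is
$$\kappa(a)=\frac1{1+a^2}.$$
Given a scale $\varepsilon>0$ and $t\in\mathbb R$, define
$$f_t(x)=\varphi\big(F(x/\varepsilon)-t\big),\qquad K_t(x)=\kappa\big(F(x/\varepsilon)-t\big).$$
Then
$$\mathbf 1\{\|x\|\le\varepsilon(t-1)\}\le f_t(x)\le\mathbf 1\{\|x\|\le\varepsilon(t+1)\}. \tag{2}$$

For bounded measurable $g$, let
$$P_ig(w)=\mathbb Eg(w+X_i/\sqrt n),\qquad Q_ig(w)=\mathbb Eg(w+Y_i/\sqrt n).$$
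The cost of the $i$-th replacement is $c_i=c_i'+c_i''$, where
$$c_i'=\frac{C_1\ell^2\Lambda_i}{n^{3/2}\varepsilon^3},\qquad c_i''=\frac{C_1\ell}{n\varepsilon^2}\int_{\|x\|\ge\sqrt n\varepsilon/\ell}\|x\|^2|\zeta_i|(dx).$$
The total cost is
$$c:=\sum_ic_i=C_1\left(\frac{\ell^2L_n}{\sqrt n\,\varepsilon^3}+\frac{\ell M_n(\varepsilon)}{\varepsilon^2}\right). \tag{3}$$

**Lemma 2.1.** *There is a universal constant $C_1\ge1$ such that, for all $i$, $\varepsilon$ and $t$, pointwise on $\mathbb R^p$,*
$$|P_if_t-Q_if_t|\le c_iK_t\qquad\text{and}\qquad|P_iK_t-Q_iK_t|\le c_iK_t.$$

## 3. Main Results

Let $B_1,\dots,B_n$ be independent $\{0,1\}$-valued variables, independent of everything else, with $\mathbb P(B_i=0)=c_i/(1+c_i)$. Define the thinned Gaussian sum
$$\widetilde U=n^{-1/2}\sum_iB_iY_i.$$
It omits at most $c$ summands on average.

**Proposition 3.1.** *For all $\varepsilon>0$ and $r\ge0$,*
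$$\Delta(r)\le\max_{t=r/\varepsilon\pm1}\Big\{\mathbb P\big(|\|U\|-\varepsilon t|\le\varepsilon\big)+e^c\,\mathbb EK_t(\widetilde U)-\mathbb EK_t(U)\Big\}.$$

### 3.1 Uniform CLT

**Theorem 3.1.** *Let $C_0\ge2C_1$ and $\mathfrak C\ge0$, and set $\varepsilon_n=(2e^{2\mathfrak C}C_0\ell^2L_n)^{1/3}n^{-1/6}$. Then*
$$\delta_{n,0}\le4\Phi_0\varepsilon_n+\frac{2C_0\,\ell\,M_n(\varepsilon_n)}{\varepsilon_n^2}+\frac{\ell^{-2/3}\,\bar L_{n,0}}{n^{1/3}L_n^{4/3}(2e^{5\mathfrak C}C_0)^{1/3}}.$$

This is Theorem 3.1 of KMB, with $\Phi_0$ in place of $\Phi_{AC,0}$ and $\ell^{-2/3}$ in place of $\ell^{1/3}$ in the last term. In KMB, $C_0$ and $\mathfrak C$ are unspecified universal constants from a smoothing lemma that remains true when they are increased.

For $\tau>0$, put
$$\varepsilon_{n,\tau}=\left(\frac{L_n^2\ell^4}{n}\right)^{1/6}+\nu_{2+\tau}\frac{\ell^{(\tau+1)/(\tau+2)}}{n^{\tau/(4+2\tau)}}.$$

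**Theorem 3.2.** *If the $X_i$ have a common covariance matrix, then for every $\tau>0$,*
$$\delta_{n,0}\le2(2n)^{-n}+C\,\Phi_0\,\varepsilon_{n,\tau}.$$

This contains Theorem 3.2 of KMB, where $\tau\ge1$ and the first term has order $2^{-n}$.

### 3.2 Non-uniform CLT

**Theorem 3.3.** *Suppose the $X_i$ have a common covariance matrix. If $\tau>0$ and $1\le m\le2+\tau$, then*
$$\delta_{n,m}\le C_m\big(\varepsilon_{n,\tau}^m+\Phi_m\varepsilon_{n,\tau}\big).$$

Up to constants depending on $m$, this implies Theorem 3.4 of KMB, which assumes $m\le\tau$ and has one additional term.

## 4. Cramér-type Large Deviation

**Theorem 4.1.** *Suppose the $X_i$ have a common covariance matrix and that, for some $H>0$, $\int e^{H\|x\|}|\zeta_i|(dx)\le4$ for all $i$. Put*
$$\varepsilon_H=\left(\frac{L_n^2\ell^4}{n}\right)^{1/6}+\frac{\ell\log(en)}{H\sqrt n}.$$
*There is a universal $C$ such that, for every $r\ge0$ with $C\varepsilon_H\lambda(r)\le1$,*
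$$\left|\frac{\mathbb P(\|S_n\|>r)}{\mathbb P(\|U\|>r)}-1\right|\le C\big(\varepsilon_H\lambda(r)+(2n)^{-n}\big).$$

For example, let $L_n$, $\sigma_{\max}$, $\sigma_{\min}^{-1}$ and $(H\ell)^{-1}$ be bounded, and let $n\ge\ell^4\log^3(en)$. The relative error is then $O((r+1)\ell^{2/3}n^{-1/6})$. Corollary 5.1 of KMB has $\ell^{8/3}$ here.

## 5. Outline of the Proofs

**Step A: One replacement.** The first three derivatives of both $\varphi$ and $\kappa$ are bounded by a multiple of $\kappa$. One Taylor expansion therefore proves both inequalities of Lemma 2.1. The weight decays so slowly that a large jump costs only its squared length.

**Step B: All replacements.** The second inequality gives $P_iK_t\le(Q_i+c_iI)K_t$. These operators commute and preserve order, so the inequalities can be multiplied. The total Lindeberg error is then at most
$$\Big[\prod_i(Q_i+c_iI)-\prod_iQ_i\Big]K_t(0).$$
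This replaces the self-referential inequality, the recursions in $n$, and the large deviation inductions of KMB.

**Step C: A Gaussian integral.** The weight is integrable, so a density bound gives $\mathbb EK_t(U)\le C\Phi_0\varepsilon$. Theorem 2.1 supplies that bound without Ehrhard's inequality or the case analysis of KMB.

**Relation to earlier proofs.** The replacement method is due to Lindeberg (1922), and its operator form to Trotter (1959). The softmax and the stability of its weights under shifts of size $1/\ell$ come from Chernozhukov, Chetverikov and Kato (2013, 2017). Using second moments beyond that threshold follows KMB.

Bong, Kuchibhotla and Rinaldo (2023) carry anti-concentration along a Lindeberg argument by a joint induction with the Berry–Esseen bound. Aronow and Lopatto (2026) bound boundary probabilities of bounded sums directly, and use random deletion of the original summands as an interpolation. Chernozhukov, Chetverikov, Kato and Koike (2026) use logistic smoothing to retain the small probability of being near the boundary. Comparison arguments in which a quantity controls its own error are also familiar in random matrix theory (Knowles and Yin, 2017). What we add is the polynomial weight of Lemma 2.1 and the resulting Gaussian majorant in Proposition 3.1.

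## 6. Summary and Future Directions

The uniform CLT of KMB follows from one Taylor estimate, a product of positive operators, and a Gaussian density bound. The non-uniform and large deviation results need only a lighter-tailed weight. It would be interesting to know whether such weights also shorten the proofs of the recent rates near $n^{-1/2}$.

---

# Supplementary Material

## S.1 Proof of Theorem 2.1

Write $U=AG$ with $G$ standard Gaussian, and let $T(z)=\|Az\|$. This function is convex and piecewise linear, and almost everywhere its gradient is a row of $A$ up to sign. Hence, almost everywhere,
$$z\cdot\nabla T=T,\qquad \sigma_{\min}\le|\nabla T|_2\le\sigma_{\max}.$$

Let $\psi\ge0$ be bounded, Lipschitz and piecewise $C^1$ on $[0,\infty)$. As a function of $z(i)$ alone, $\psi(T)\partial_iT$ has derivative $\psi'(T)(\partial_iT)^2$ away from finitely many points. By convexity its jumps are all upward. Gaussian integration by parts in $z(i)$, summed over $i$, therefore gives
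$$\mathbb E\big[\psi'(T)|\nabla T|_2^2\big]\le\mathbb E\big[\psi(T)\,G\cdot\nabla T\big]=\mathbb E[T\psi(T)],$$
where $T$ and $\nabla T$ are evaluated at $G$.

For $r\ge0$ and $h>0$, take $\psi(y)=\chi(y)/(y+\sigma_{\max})$ with $\chi(y)=\min\{(y-r)_+,h\}$. Then
$$\frac{\sigma_{\min}^2\,\mathbb P(r<T<r+h)}{r+h+\sigma_{\max}}\le\mathbb E\left[\chi(T)\left(\frac{T}{T+\sigma_{\max}}+\frac{\sigma_{\max}^2}{(T+\sigma_{\max})^2}\right)\right]\le h\,\mathbb P(T>r).$$
The variable $T$ has no atoms, because no coordinate of $U$ has one. Its distribution function is thus locally Lipschitz, and letting $h\downarrow0$ proves the density bound. Finally,
$$r^m(r+\sigma_{\max})\,\mathbb P(T>r)\le\mathbb E[T^m(T+\sigma_{\max})],$$
and (1) gives the bounds on $\Phi_m$. ∎

## S.2 Proof of Lemma 2.1

Let $g$ be $\varphi$ or $\kappa$. We use two facts:
$$|g'|+|g''|+|g'''|\le C\kappa, \tag{4}$$
$$|g(a+b)-g(a)|\le C(|b|+b^2)\,\kappa(a). \tag{5}$$
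The derivatives of $\varphi$ vanish outside $[0,1]$, and $\kappa\ge1/2$ on that interval. Also, $\kappa(a)=\operatorname{Im}(a-\mathrm i)^{-1}$ gives $|\kappa^{(j)}|\le j!\,\kappa$. This proves (4), and shows that
$$\kappa(a+b)\le e^{|b|}\kappa(a). \tag{6}$$
For (5), rewrite $1+a^2\le2(1+(a+v)^2)+2v^2$ as
$$\kappa(a+v)\le2\kappa(a)\big(1+v^2\kappa(a+v)\big).$$
Integrate over $v$ between $0$ and $b$, and use $\int\kappa=\pi$ and $|g'|\le C\kappa$.

Let $\bar\zeta_i$ be the image of $\zeta_i$ under $x\mapsto x/(\sqrt n\varepsilon)$. We must show, for every $w$, that
$$\left|\int g\big(F(w+x)-t\big)\,\bar\zeta_i(dx)\right|\le c_i\,\kappa\big(F(w)-t\big).$$
Put $u(s)=F(w+sx)-t$ and $h(s)=g(u(s))$. The expression $h(0)+h'(0)+h''(0)/2$ is a polynomial of degree at most two in $x$. We may therefore replace the integrand $h(1)$ by
$$\mathrm{Rem}(x)=h(1)-h(0)-h'(0)-h''(0)/2.$$

Let $\gamma_s$ be the probability on the $2p$ pairs $(j,\pm)$ with masses proportional to $\exp\{\pm\ell(w(j)+sx(j))\}$, and let $V(j,\pm)=\pm x(j)$. Writing $\mathbb E_s$ for expectation under $\gamma_s$, we have
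$$u'=\mathbb E_sV,\qquad u''=\ell\,\mathbb E_s(V-\mathbb E_sV)^2,\qquad u'''=\ell^2\,\mathbb E_s(V-\mathbb E_sV)^3.$$
The chain rule, (4) and Hölder's inequality now give
$$|h^{(k)}(s)|\le C\ell^{k-1}\kappa(u(s))\,\mathbb E_s|V|^k,\qquad k=1,2,3. \tag{7}$$

*Case $\|x\|<1/\ell$.* For $0\le s\le1$ we have $\gamma_s\le e^2\gamma_0$ and $|u(s)-u(0)|\le1$. By Taylor's theorem, (6) and (7),
$$|\mathrm{Rem}(x)|\le C\ell^2\kappa(u(0))\sum_jq_j|x(j)|^3,\qquad q_j=\gamma_0(j,+)+\gamma_0(j,-).$$
The $q_j$ sum to one and do not depend on $x$.

*Case $\|x\|\ge1/\ell$.* Apply (5) to $h(1)-h(0)$, using $|u(1)-u(0)|\le\|x\|$, and apply (7) to $h'(0)$ and $h''(0)$. This gives
$$|\mathrm{Rem}(x)|\le C\kappa(u(0))\big(\|x\|+\ell\|x\|^2\big)\le2C\ell\,\kappa(u(0))\|x\|^2.$$

Integrating against $|\bar\zeta_i|$, the two cases contribute at most $c_i'\kappa(u(0))$ and $c_i''\kappa(u(0))$ when $C_1$ is large enough. ∎

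## S.3 Proofs of Proposition 3.1 and the Results in Section 3.1

### S.3.1 Proof of Proposition 3.1

Put $R_i=Q_i+c_iI$. The operators $P_i,Q_i,R_i$ are convolutions with positive measures, so they commute and preserve order. Lemma 2.1 gives $P_iK_t\le R_iK_t$. Applying this to one factor at a time yields
$$P_1\cdots P_iK_t\le R_1\cdots R_iK_t.$$
Together with the other half of Lemma 2.1, this gives, for every $k\le n$,
$$\begin{aligned}
|P_1\cdots P_kQ_{k+1}\cdots Q_nf_t-Q_1\cdots Q_nf_t|
&\le\sum_{i=1}^kQ_{i+1}\cdots Q_nP_1\cdots P_{i-1}|P_if_t-Q_if_t|\\
&\le\sum_{i=1}^nc_i\,Q_{i+1}\cdots Q_nR_1\cdots R_{i-1}K_t\\
&=(R_1\cdots R_n-Q_1\cdots Q_n)K_t.
\end{aligned}$$
Now $R_ig(w)=(1+c_i)\,\mathbb Eg(w+B_iY_i/\sqrt n)$ and $\prod_i(1+c_i)\le e^c$. Evaluating at the origin, we obtain
$$|\mathbb Ef_t(U_{n,k})-\mathbb Ef_t(U)|\le e^c\,\mathbb EK_t(\widetilde U)-\mathbb EK_t(U).$$
By (2), $f_{r/\varepsilon-1}\le\mathbf 1\{\|\cdot\|\le r\}\le f_{r/\varepsilon+1}$. For $t=r/\varepsilon\pm1$, the function $f_t$ differs from this indicator only where $|\|x\|-\varepsilon t|\le\varepsilon$. The proposition follows. ∎

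### S.3.2 Proof of Theorem 3.1

For $\theta>0$, the density of $\theta\|U\|/\varepsilon$ is at most $\Phi_0\varepsilon/(2\theta)$. Hence (6) gives
$$\mathbb EK_t(\theta U)\le e\,\mathbb E\kappa(\theta\|U\|/\varepsilon-t)\le\frac{e\pi}{2\theta}\Phi_0\varepsilon. \tag{8}$$
The function $K_t$ takes values in $[0,1]$ and is $\varepsilon^{-1}$-Lipschitz. Restoring the deleted summands one at a time and using (1), we get
$$\mathbb EK_t(\widetilde U)\le\mathbb EK_t(U)+\sum_ic_i\min\Big\{1,\frac{\mu_i+\sigma_i}{\sqrt n\varepsilon}\Big\}.$$
Since $1+(e^{1/2}-1)e\pi/2<4$, Proposition 3.1 shows that, whenever $c\le1/2$,
$$\delta_{n,0}\le4\Phi_0\varepsilon+2\sum_ic_i''+2\sum_ic_i'\,\frac{\mu_i+\sigma_i}{\sqrt n\varepsilon}. \tag{9}$$

Take $\varepsilon=\varepsilon_n$. Then $c_i'\le\Lambda_i/(4e^{2\mathfrak C}nL_n)$, so $\sum_ic_i'\le1/4$. If the second term in the theorem is at least $1$, there is nothing to prove. Otherwise $\sum_ic_i''\le C_1/(2C_0)\le1/4$, and (9) applies.

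The middle term of (9) equals $2C_1\ell M_n(\varepsilon_n)/\varepsilon_n^2$, and $C_1\le C_0$. The last term is at most $\bar L_{n,0}/(e^{\mathfrak C}L_n\sqrt n\,\varepsilon_n)$, which is the third term in the theorem. ∎

### S.3.3 Proof of Theorem 3.2

Take $\varepsilon=4C_1\varepsilon_{n,\tau}$. Since $M_n(\varepsilon)\le\nu_{2+\tau}^{2+\tau}(\ell/(\sqrt n\varepsilon))^\tau$, formula (3) gives $c\le1/2$.

Let $N=\sum_iB_i$ and $\theta=\sqrt{N/n}$. The covariances are equal, so given the $B_i$, the vector $\widetilde U$ is distributed as $\theta U$. The arithmetic–geometric mean inequality and the bound $n/N\le1+n-N$ for $1\le N\le n$ give
$$\mathbb P(\theta=0)\le\prod_ic_i\le(2n)^{-n},\qquad \mathbb E[\theta^{-2};\theta>0]\le1+c\le\tfrac32. \tag{10}$$
By (8) and $\theta\le1$, it follows that $\mathbb EK_t(\widetilde U)\le(2n)^{-n}+\frac{3e\pi}4\Phi_0\varepsilon$. Substitute this into Proposition 3.1. ∎

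## S.4 Proofs of Theorems 3.3 and 4.1

### S.4.1 Changing the weight

We use the following pairs of a weight $\kappa$ and a growth function $\omega$:
$$\kappa(a)=(1+a^2)^{-\beta/2},\quad\omega(b)=b^\beta\quad(\beta\ge2);\qquad\qquad\kappa(a)=\frac1{\cosh a},\quad\omega(b)=e^b.$$
For the first pair, constants may depend on $\beta$. In both cases $\log\kappa$ has bounded derivatives of orders one to three. Thus (4) holds, and (6) holds with $e^{C|b|}$ in place of $e^{|b|}$.

Inequality (5) holds with $\omega(|b|)$ in place of $b^2$. For the first pair, integrate
$$\kappa(a+v)\le C\kappa(a)\big(1+|v|^\beta\kappa(a+v)\big),$$
which follows from $1/\kappa(a)\le C(1/\kappa(a+v)+|v|^\beta)$. For the second, integrate $\kappa(a+v)\le e^{|v|}\kappa(a)$.

Section S.2 therefore proves Lemma 2.1 for these weights, with a larger $C_1$ and with
$$c_i''=C_1\int_{\|x\|\ge1/\ell}\big(\ell\|x\|^2+\omega(\|x\|)\big)|\bar\zeta_i|(dx).$$
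The proof of Proposition 3.1 is unchanged, and so is (10) when $c\le1/2$.

For $t=r/\varepsilon\pm1$, both $K_t(x)$ and $\mathbf 1\{|\|x\|-\varepsilon t|\le\varepsilon\}$ are at most $C\kappa((\|x\|-r)/\varepsilon)$. Also, with probability at least $e^{-c}$ all the $B_i$ equal one, and this event is independent of $U$. Hence, for a common covariance and $c\le1/2$, Proposition 3.1 gives
$$\Delta(r)\le C\,\mathbb EJ(\theta),\qquad J(\vartheta):=\mathbb E\,\kappa\Big(\frac{\vartheta\|U\|-r}{\varepsilon}\Big). \tag{11}$$
For $0<\vartheta\le1$, write $\rho_\vartheta(y)=\vartheta^{-1}\rho(y/\vartheta)$ for the density of $\vartheta\|U\|$.

### S.4.2 Proof of Theorem 3.3

Use the first pair with $\beta=\max\{m,2\}$, and take $\varepsilon=A\varepsilon_{n,\tau}$ with $A\ge1$. For $b\ge1/\ell$ we have $\ell b^2+b^\beta\le2\ell^{1+\tau}b^{2+\tau}$. Thus $c\le C_mA^{-2}$, which is at most $1/2$ for a suitable $A$ depending only on $m$.

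Since $m\ge1$, we have $y^m\rho_\vartheta(y)\le\vartheta^{m-1}\Phi_m\le\Phi_m$. Splitting according to whether $\vartheta\|U\|\le r/2$ gives
$$r^mJ(\vartheta)\le r^m\kappa\Big(\frac r{2\varepsilon}\Big)+2^m\Phi_m\varepsilon\int\kappa\le(2\varepsilon)^m+2^m\pi\Phi_m\varepsilon.$$
This bound also holds for $\vartheta=0$. Now apply (11). ∎

### S.4.3 Proof of Theorem 4.1

Use the second pair, and take $\varepsilon=A\varepsilon_H$ with $A\ge2$. Suppose $b=\|x\|/(\sqrt n\varepsilon)\ge1/\ell$. Then $\ell b\le H\|x\|/2$ and $H\|x\|\ge A\log(en)$, so
$$\ell b^2+e^b\le2e^{\ell b}\le2(en)^{-A/2}e^{H\|x\|}.$$
It follows that $c\le C(A^{-3}+e^{-A/2})\le1/2$ for a universal $A$.

Choose the constant in the theorem large enough that its hypothesis implies $\varepsilon\lambda(r)\le1/2$. Then also $\varepsilon\le\sigma_{\max}$. Let $\Psi(y)=\mathbb P(\|U\|>y)$. Theorem 2.1 says that $(-\log\Psi)'\le\lambda$. Thus, for $y=r+\varepsilon a\ge0$,
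$$\Psi(y)\le e^{|a|/2}\Psi(r),\qquad \lambda(y)\le(1+|a|)\lambda(r). \tag{12}$$
A second use of Theorem 2.1 gives $\rho_\vartheta(y)\le\vartheta^{-2}\lambda(y)\Psi(y)$. Integrating against $\kappa(a)\le2e^{-|a|}$, we obtain
$$J(\vartheta)\le C\vartheta^{-2}\varepsilon\lambda(r)\Psi(r),\qquad 0<\vartheta\le1.$$
Taking $y=0$ in (12) gives $J(0)\le2e^{-r/\varepsilon}\le2\Psi(r)$. By (10) and (11),
$$\Delta(r)\le C\big(\varepsilon\lambda(r)+(2n)^{-n}\big)\Psi(r).$$
Dividing by $\Psi(r)$ completes the proof. ∎
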